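\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\BC}{\mathrm{BCap}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbf N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\CGN}{C_{\mathrm{GN}}}

\begin{document}

\title[Deviations for the branching capacity of the range]{Fluctuations and Lower Deviations for the Branching Capacity of the Random Walk Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lower tail of the branching capacity of the range of a simple random walk in $\Z^d$, $d\ge6$. On the scale of the mean, the rate is given by a variational problem built on the equation $-\frac1{2d}\Delta u+\frac{\sigma^2}2u^2=f$. In the critical dimension six we also obtain the limit law of the fluctuations, the lower moderate deviations at every speed $1\ll b_n\ll\log n$, and the lower law of the iterated logarithm. The last two are governed by the generalized Gagliardo--Nirenberg constant
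\[
\sup_{g\in H^1(\R^6)}\frac{\iint g^2(x)|x-y|^{-2}g^2(y)\,dx\,dy}{\|g\|_{L^2}^2\|\nabla g\|_{L^2}^2}.
\]
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the branching capacity of the range of a random walk. Fix an offspring distribution with mean one, variance $\sigma^2>0$ and a finite third moment. Place the root of the corresponding Galton--Watson tree at $x\in\Z^d$, and attach independent simple random walk steps to its edges. For a finite set $A$, let $p_A(x)$ be the probability that some vertex lands in $A$. For $d\ge5$, Zhu \cite{Zhu} introduced the branching capacity
\[
\BC(A):=\lim_{|x|\to\infty}\frac{p_A(x)}{G(x)},
\]
where $G$ is the Green's function of the simple random walk. He showed that a ball of radius $r$ has branching capacity of order $r^{d-4}$. Further potential theory is developed in \cite{ASS23,BDH1}.

Let $S$ be a simple random walk from the origin, and put
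\[
\B_n:=\BC(\{S_0,\dots,S_{n-1}\}),\qquad m_n:=\E\B_n .
\]
Schapira \cite{Sch} proved the laws of large numbers
\begin{equation}\label{lln}
\begin{aligned}
\frac{\B_n}{n}&\to\gamma_d\in(0,\infty)&&\text{almost surely, for }d\ge7,\\
\frac{\log n}{n}\B_n&\to\gamma_6:=\frac{2\pi^3}{27\sigma^2}&&\text{in }L^2,\text{ for }d=6 .
\end{aligned}
\end{equation}
For $d=5$, Bai, Delmas and Hu \cite{BDH2} showed that $\B_n/\sqrt n$ converges in law. Capacities of random walk sausages are studied in \cite{Ish}.

These results suggest that $\B_n$ in dimension $d$ resembles the Newtonian capacity of the range in dimension $d-2$, and its volume in dimension $d-4$. Much more is known about those two quantities. For the volume, Le Gall \cite{LG} found the planar limit law, and Bass, Chen and Rosen \cite{BCR} found the planar moderate deviations. Van den Berg, Bolthausen and den Hollander \cite{BBH} computed the exact rate for deviations of the Wiener sausage on the scale of the mean.

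For the Newtonian capacity, the limit law in $\Z^4$ is due to Asselah, Schapira and Sousi \cite{ASS19}. Asselah and Schapira \cite{AS} estimated the lower tail for $d\ge5$. Adhikari and Okada \cite{AO} identified the moderate deviation constant in $\Z^4$ at speeds $O(\log\log n)$. Adhikari and Park \cite{AP} extended this to speeds $o(\log n/\log\log n)$, and to $\Z^5$.

For the branching capacity we know of no earlier limit law in $\Z^6$, and of no result on the logarithmic asymptotics of the lower tail for any $d\ge6$. The obstacle is that $p_A$ solves a nonlinear equation, so it is not the potential of a positive equilibrium measure. We settle both questions, and the nonlinearity reappears in the rate function.

\subsection{Main results}

For bounded, compactly supported $f\ge0$ on $\R^d$, let $u_f$ be the nonnegative solution, vanishing at infinity, of
\begin{equation}\label{pde}
-\frac1{2d}\Delta u+\frac{\sigma^2}2u^2=f,\qquad\text{and set}\qquad
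\D(f):=\frac{\sigma^2}2\int_{\R^d}u_f^2 .
\end{equation}
Let $\mathcal H$ be the set of bounded, compactly supported $g\in H^1(\R^d)$ with $\|g\|_{L^2}\le1$. Define
\begin{equation}\label{rate}
\I_d(a):=\inf\Big\{\frac1{2d}\|\nabla g\|_{L^2}^2:\ g\in\mathcal H,\ \D(g^2)\ge a\Big\}.
\end{equation}

\begin{thm}\label{thm:ld}
Let $d\ge6$. The function $\I_d$ is positive, finite and continuous on $(0,1)$. For every $a\in(0,1)$,
\[
\lim_{n\to\infty}\frac{m_n^{2/(d-4)}}{n}\log\PP\big(\B_n\le(1-a)m_n\big)=-\I_d(a).
\]
\end{thm}

The speed is thus of order $n^{(d-6)/(d-4)}$ for $d\ge7$. For $d=6$ the probability is $n^{-\I_6(a)/\gamma_6+o(1)}$.

In dimension six, let $\CGN$ be the smallest constant such that
\begin{equation}\label{gn}
\iint\frac{g^2(x)g^2(y)}{|x-y|^2}\,dx\,dy\le\CGN\|g\|_{L^2}^2\|\nabla g\|_{L^2}^2,\qquad g\in H^1(\R^6).
\end{equation}
It is finite by Hardy's inequality.

\begin{thm}\label{thm:md}
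Let $d=6$, $b_n\to\infty$ and $b_n=o(\log n)$. For every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(\B_n-m_n\le-\frac{\lambda nb_n}{(\log n)^2}\Big)=-\frac{27\sigma^2}{8\pi^3\CGN}\,\lambda .
\]
\end{thm}

\begin{cor}\label{cor:lil}
For $d=6$, almost surely,
\[
\liminf_{n\to\infty}\frac{(\log n)^2}{n\log\log n}(\B_n-m_n)=-\frac{8\pi^3}{27\sigma^2}\CGN .
\]
\end{cor}

Let $W$ be a standard Brownian motion in $\R^6$. Let $\alpha_{k,j}$ be the integral of $|W_s-W_t|^{-2}$ over $s\in2^{-k}[2j-2,2j-1]$ and $t\in2^{-k}[2j-1,2j]$. The $L^2$-convergent series
\[
\Xi:=\sum_{k\ge1}\sum_{j=1}^{2^{k-1}}(\alpha_{k,j}-\E\alpha_{k,j})
\]
is the renormalized Riesz potential of $W$, as in \cite{CR}.

\begin{thm}\label{thm:clt}
For $d=6$,
\[
\frac{(\log n)^2}{n}(\B_n-m_n)\Longrightarrow-\frac{8\pi^3}{27\sigma^2}\,\Xi .
\]
\end{thm}

\begin{rem}
Theorems \ref{thm:ld} and \ref{thm:md} together cover every speed $1\ll b_n\lesssim\log n$ in dimension six. We do not treat upward deviations, nor the limit law and the moderate deviations for $d\ge7$.
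\end{rem}

\subsection{Strategy}

When the walk is cut into pieces, the loss of capacity is measured by the cross term
\[
\chi(A,B):=\BC(A)+\BC(B)-\BC(A\cup B).
\]
We start from the key idea of \cite{AO}. There the Newtonian cross term is reduced, through the convolution square root of the Green's function, to an inner product of two subadditive functionals, one for each piece. The random escape probabilities stay inside these functionals and are not replaced by their means.

For a tree the relevant kernel is $G*G$, and its square root has a direct meaning: one sums over the position of the vertex where the lines of descent to $A$ and to $B$ separate. This gives
\[
\chi(A,B)\le\langle F_A,F_B\rangle ,
\]
where $F_A$ is itself a multiple of a hitting probability. We use this inequality in two ways.

In dimension six it opens the way to Chen's high moment method \cite[Chapter 6]{Chen}, as in \cite{AO}. Since $F_A$ is a hitting probability, the strong Markov property bounds all moments in terms of the first one. The dyadic decompositions are those of \cite{LG,BCR}.

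On the scale of the mean, pairwise terms no longer suffice. Here the inequality gives an $L^2$ estimate on the space of trees: the chance that a randomly translated piece of the walk meets a given tree is close to a linear statistic of that tree. The Laplace transform of such a statistic solves a discrete form of \eqref{pde}, just as for super-Brownian occupation times \cite{Isc}. To produce the random translations we condition on part of the walk and use concentration of measure. This is a variant of the skeleton argument of \cite{BBH}. Apart from classical results, the only inputs are \eqref{lln} and Zhu's estimate for balls.

\section{Proof of Theorems \ref{thm:ld}, \ref{thm:md}, \ref{thm:clt} and Corollary \ref{cor:lil}}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2$ or $L^2$. Let $P$ be the transition operator of $S$, and let $\G$ be the Green's function of $\frac1{2d}\Delta$. We write $Gh=G*h$ and $\G h=\G*h$. For an interval $I$ of integers, put
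\[
S[I]=\{S_t:t\in I\},\qquad \ell_I=\sum_{t\in I}\delta_{S_t},\qquad \B(I)=\BC(S[I]),
\]
and $\chi(I,I')=\chi(S[I],S[I'])$. A bar over $\B$ or $\chi$ denotes centring. Let $\kappa_n=m_n/n$ and $v_n=n/(\log n)^2$.

By its definition, $\BC$ is monotone, translation invariant and at most the cardinality. Bonferroni's inequalities give
\begin{equation}\label{bonf}
0\le\sum_i\BC(A_i)-\BC\Big(\bigcup_iA_i\Big)\le\sum_{i<j}\chi(A_i,A_j).
\end{equation}

\subsection{Reduction to the study of cross terms}

We treat two regimes together, each with a length scale $L=L_n$ and a functional $\D_*$:
\begin{itemize}
\item[(L)] $d\ge6$, $L=m_n^{1/(d-4)}$ and $\D_*=\D$;
\item[(M)] $d=6$, $L=\sqrt{n/b_n}$ with $b_n$ as in Theorem \ref{thm:md}, and $\D_*=\mathcal Q$, where $\mathcal Q(f):=\frac{\sigma^2}2\|\G f\|^2$.
\end{itemize}
Put
\[
b=\frac n{L^2},\qquad \zeta=m_n^2L^{4-d},\qquad \mu_n=\frac1n\sum_{t<n}\delta_{S_t/L}.
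\]
In both regimes $b\to\infty$, and $\kappa_T\sim\kappa_n$ whenever $T\asymp L^2$. In (L) we have $\zeta=m_n$. For $d=6$ we have $\zeta\sim\gamma_6^2bv_n$ in both regimes. Let $\I_*$ be defined by \eqref{rate} with $\D_*$ in place of $\D$.

Fix a smooth radial probability density $\varrho$ supported in the unit ball. Put $\varrho_\delta=\delta^{-d}\varrho(\cdot/\delta)$ and $\D_*^\delta(\mu)=\D_*(\mu*\varrho_\delta)$. Let $\mathsf d$ be the bounded Lipschitz distance between measures. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item[(a)] $\D_*$ is translation invariant, nondecreasing, convex and superadditive. Also $\D(f)\le\int f$.
\item[(b)] If $f\le M$ and $\int f\le1$, then $0\le\D_*(f)-\D_*(f*\varrho_\delta)\le C_M\delta$. On compactly supported measures of mass at most one, $\D_*^\delta$ is Lipschitz for $\mathsf d$.
\item[(c)] $\I_d$ is positive, finite and continuous on $(0,1)$. In (M), $\I_*(a)=\gamma_6a/(4\CGN)$.
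\end{enumerate}
\end{lem}

\begin{lem}\label{lem:DV}
For $\delta>0$ and $0<a'<a$,
\[
\limsup_{n\to\infty}\frac1b\log\PP(\D_*^\delta(\mu_n)\ge a)\le-\I_*(a').
\]
For $g\in\mathcal H$ with $\|g\|=1$, and $r>0$,
\[
\liminf_{n\to\infty}\frac1b\log\PP(\mathsf d(\mu_n,g^2dx)<r)\ge-\frac1{2d}\|\nabla g\|^2 .
\]
\end{lem}

By Lemma \ref{lem:D}(c), Theorems \ref{thm:ld} and \ref{thm:md} both follow from
\begin{equation}\label{goal}
\lim_{n\to\infty}\frac1b\log\PP(m_n-\B_n\ge a\zeta)=-\I_*(a),
\end{equation}
where $0<a<1$ in (L) and $a>0$ in (M).

For $d=6$ we need two estimates on cross terms, which are proved in Section \ref{sec:six}. Let $\|X\|_{\exp}=\inf\{t>0:\E e^{|X|/t}\le2\}$.

\begin{prop}\label{prop:apriori}
Let $d=6$ and $n\ge2$. For disjoint intervals $I,I'$ of length at most $n$,
\[
\|\chi(I,I')\|_{\exp}+\|\overline\B(I)\|_{\exp}\le Cv_n .
\]
\end{prop}

Define
\[
G^\delta(x)=L^{2-d}(\G*\varrho_\delta)(x/L),\qquad \Gamma_I=\sigma\kappa_nG^\delta*\ell_I,\qquad k_\delta=\G*\varrho_\delta*\G*\varrho_\delta .
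\]
The step function approximations of $\G*\varrho_\delta$ converge in $L^2$. Hence, for fixed $\delta$ and with a uniform $o(1)$,
\begin{equation}\label{riemann}
\langle\Gamma_I,\Gamma_{I'}\rangle=\sigma^2\kappa_n^2L^{4-d}\sum_{s\in I,\,t\in I'}\Big[k_\delta\Big(\frac{S_s-S_t}L\Big)+o(1)\Big].
\end{equation}

\begin{prop}\label{prop:cross}
Let $d=6$.
\begin{enumerate}
\item[(i)] Take $L=\sqrt n$. Let $I,I'\subset[0,n)$ be adjacent intervals whose lengths are of order $n$ and differ by at most one. Then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}v_n^{-1}\E\big|\chi(I,I')-\langle\Gamma_I,\Gamma_{I'}\rangle\big|=0 .
\]
\item[(ii)] In (M), for all $\eta,M>0$ there is $\delta>0$ with the following property. For large $n$ and all disjoint intervals $I,I'\subset[0,n)$ of length at least $L^2$,
\[
\PP\big(\chi(I,I')\ge\langle\Gamma_I,\Gamma_{I'}\rangle+\eta\zeta\big)\le e^{-Mb}.
\]
\end{enumerate}
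\end{prop}

\subsection{Randomly translated blocks}\label{sec:blocks}

Consider a path $w=(w_0,\dots,w_{T-1})$ with range $A$. Cut $[0,T)$ into $J=\lceil(\log T)^{10}\rceil$ intervals $I_j$ whose lengths differ by at most one. Let $A_j$ be the corresponding ranges, and put $r_T=\sqrt{T/J}\,\log T$. We call $w$ \emph{good} if every $A_j$ has diameter at most $r_T$ and
\begin{equation}\label{good}
|\BC(A)-m_T|+\sum_j\big|\BC(A_j)-\kappa_T|I_j|\big|\le\omega_Tm_T .
\end{equation}
The convergence in \eqref{lln} holds in $L^1$, and $\kappa_{|I_j|}\sim\kappa_T$. So we can fix $\omega_T\to0$ such that the walk is good with probability tending to one.

Fix $\eta\in(0,1/10)$ and $\epsilon\in(0,1)$. Put
\[
T=\lfloor\epsilon L^2\rfloor,\qquad T_0=\lfloor\eta T\rfloor,\qquad K=\lfloor n/(T+2T_0)\rfloor-1 .
\]
Then $K\ge b/(2\epsilon)$ for large $n$. Divide time into $K$ periods and a final interval, whose length lies between $T$ and $3T$. Each period consists of a gap of $T_0$ steps, a \emph{block} of $T$ steps, and a second gap of $T_0$ steps. Let $\xi_i,\xi_i'$ be the displacements over the two gaps of period $i$. From now on $A_i$ denotes the range of block $i$.

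Let $\F$ be generated by the increments inside the blocks and by the sums $z_i=\xi_i+\xi_i'$. Given $\F$, each block is a fixed path translated by $\xi_i$. The $\xi_i$ are conditionally independent, with laws
\[
\rho_i(y)=\frac{P^{T_0}(0,y)P^{T_0}(y,z_i)}{P^{2T_0}(0,z_i)} .
\]
Choose $M_\eta$ so that $\PP(|z_i|\vee|\xi_i|>M_\eta\sqrt{T_0})\le\eta/4$. Call period $i$ \emph{regular} if its block is good and $|z_i|\le M_\eta\sqrt{T_0}$. The set $\mathcal R$ of regular periods is $\F$-measurable. The local limit theorem gives
\begin{equation}\label{rho}
\rho_i\le C_\eta P^{T_0}(0,\cdot)\le C'_\eta T^{-d/2},\qquad i\in\mathcal R .
\end{equation}

Put
\[
U=\bigcup_{i\in\mathcal R}A_i,\qquad D=\sum_{i\in\mathcal R}\BC(A_i)-\BC(U).
\]
Let $\bar\mu$ be the conditional expectation, given $\F$, of $n^{-1}\sum_t\delta_{S_t}$, where $t$ runs over the regular blocks. Set $f(x)=L^d\bar\mu(\lfloor Lx\rfloor)$. Then $\int f\le1$, and $f\le C_{\eta,\epsilon}$ by \eqref{rho}. The following result is proved in Section \ref{sec:lead}.

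\begin{prop}\label{prop:mean}
For fixed $\eta,\epsilon$, in both regimes and uniformly over all realizations,
\[
\E[D\mid\F]=\zeta\,(\D_*(f)+o(1)).
\]
\end{prop}

Let $\Omega$ be the event that at most $\eta K$ periods are irregular or have $|\xi_i|>M_\eta\sqrt{T_0}$. By Hoeffding's inequality, $\PP(\Omega^c)\le e^{-\eta^2K/2}$ for large $n$. On $\Omega$, all but a fraction $3\eta+o(1)$ of the times lie in regular blocks with $|\xi_i|\le M_\eta\sqrt{T_0}$. By \eqref{rho}, resampling $\xi_i$ moves such a block by at most $C_\eta\sqrt{T_0}$ on average. Therefore
\begin{equation}\label{close}
\mathsf d(\mu_n,f\,dx)\le C\eta+C_\eta\sqrt\epsilon+o(1)\qquad\text{on }\Omega .
\end{equation}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:ld} and \ref{thm:md}]
\emph{Upper bound in \eqref{goal}, regime (L).}
On $\Omega$ we have $\B_n\ge\BC(U)\ge(1-4\eta)m_n-D$ for large $n$. Given $\F$, changing one $\xi_i$ changes $D$ by at most $\BC(A_i)\le2m_T$. McDiarmid's inequality yields
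\[
\PP\big(D-\E[D\mid\F]\ge\eta m_n\mid\F\big)\le e^{-\eta^2K/4}.
\]
Thus, outside an event of probability $2e^{-\eta^2K/4}$, the inequality $m_n-\B_n\ge am_n$ forces $\D(f)\ge a-6\eta$, by Proposition \ref{prop:mean}.

Choose $\delta=\delta(\eta,\epsilon)$ so that $\D(f)\le\D(f*\varrho_\delta)+\eta$. The measure $f\,dx$ lies within distance $C/L$ of a measure dominated by $\E[\mu_n\mid\F]$. By Lemma \ref{lem:D} and Jensen's inequality, $\D(f)\ge a-6\eta$ therefore implies
\[
\E[\D^\delta(\mu_n)\mid\F]\ge a-8\eta .
\]
Since $\D^\delta(\mu_n)\le1$, it also implies $\PP(\D^\delta(\mu_n)\ge a-9\eta\mid\F)\ge\eta$. Hence
\[
\PP(m_n-\B_n\ge am_n)\le2e^{-\eta^2b/(8\epsilon)}+\eta^{-1}\PP(\D^\delta(\mu_n)\ge a-9\eta).
\]
By Lemma \ref{lem:DV}, the last term decays at rate at least $\I_d(a-10\eta)$. Let $\epsilon\to0$ and then $\eta\to0$.

\medskip
\emph{Upper bound in \eqref{goal}, regime (M).}
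Cut $[0,n)$ into a fixed number $k$ of intervals $I_i$ of nearly equal length. By \eqref{bonf},
\[
m_n-\B_n\le-\sum_i\overline\B(I_i)+\sum_{i<j}\chi(I_i,I_j).
\]
By independence and Proposition \ref{prop:apriori}, the first term exceeds $\eta\zeta$ with probability at most $2^ke^{-c\eta kb}$.

Given $M$, Proposition \ref{prop:cross}(ii) provides $\delta$ such that, outside an event of probability $k^2e^{-Mb}$,
\[
\sum_{i<j}\chi(I_i,I_j)\le\tfrac12\|\Gamma_{[0,n)}\|^2+\eta\zeta=\zeta\big(\mathcal Q(\mu_n*\varrho_\delta)+\eta+o(1)\big).
\]
The equality is \eqref{riemann}. By Lemma \ref{lem:DV}, the upper limit in \eqref{goal} is at most
\[
-\min\{c\eta k,\ M,\ \I_*(a-4\eta)\}.
\]
Let $M,k\to\infty$ and then $\eta\to0$.

\medskip
\emph{Lower bound in \eqref{goal}, both regimes.}
Take $g\in\mathcal H$ with $\D_*(g^2)>a$. We may assume $\|g\|=1$. Indeed, the missing mass can be added as a wide bump with disjoint support, at an arbitrarily small cost in $\|\nabla g\|$. Put $e_g=\frac1{2d}\|\nabla g\|^2$.

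By Lemma \ref{lem:D}(b), there are $\delta,r,s>0$ such that $\D_*^\delta(\mu)>a+4s$ whenever $\mathsf d(\mu,g^2dx)<2r$. Choose $\eta$, and then $\epsilon$, so small that the right side of \eqref{close} is less than $r$ and $\PP(\Omega^c)\le e^{-(e_g+1)b}$. The $\F$-measurable event $E=\{\D_*(f)>a+4s\}$ then contains $\Omega\cap\{\mathsf d(\mu_n,g^2dx)<r\}$. Lemma \ref{lem:DV} and Proposition \ref{prop:mean} give
\begin{equation}\label{E}
\PP(E)\ge e^{-(e_g+o(1))b},\qquad \E[D;E]\ge(a+3s)\zeta\,\PP(E).
\end{equation}

Let $\Sigma$ be the sum of the branching capacities of all $3K+1$ gaps, blocks and the final interval. These summands are independent, and subadditivity gives $\B_n\le\Sigma-D$. We claim that, for small $\epsilon$, a large constant $M$ and all large $n$,
\begin{equation}\label{claim}
\PP(\Sigma-m_n\ge s\zeta)\le e^{-(e_g+1)b},\qquad \E[D;D>M\zeta]\le\zeta e^{-(e_g+1)b}.
\end{equation}

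Suppose first that $d\ge7$. Then $\E\Sigma\sim m_n$, and each summand is at most $3T$. Hoeffding's inequality bounds the first probability by $e^{-cs^2K}$. The second bound is trivial, since $D\le2m_n$.

Now let $d=6$. Merge neighbouring intervals in pairs, in $O(\log K)$ rounds. By Proposition \ref{prop:apriori}, each round lowers the expected sum of capacities by at most $Cv_n$. So $\E\Sigma-m_n\le Cv_n\log K=o(\zeta)$. The same proposition then gives, for $x\ge s$ and large $n$,
\[
\PP(\Sigma-m_n\ge x\zeta)\le2^{3K+1}e^{-cx\zeta/v_{3T}}\le e^{-c'xb^2},\qquad
\PP(m_n-\B_n\ge x\zeta)\le2e^{-cxb}.
\]
As $D\le\Sigma-\B_n$, this proves \eqref{claim}.

From \eqref{E} and \eqref{claim} we get, for large $n$,
\[
\PP(D\ge(a+2s)\zeta)\ge\frac s{2M}\PP(E).
\]
Since $\B_n\le\Sigma-D$, the first bound in \eqref{claim} yields $\PP(m_n-\B_n\ge a\zeta)\ge e^{-(e_g+o(1))b}$. Optimize over $g$ and use the continuity of $\I_*$.
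\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Bisect $[0,n)$ repeatedly, as evenly as possible, and let $I_{k,j}$ be the intervals at level $k$. Then
\begin{equation}\label{dyadic}
\overline\B_n=\sum_{j=1}^{2^l}\overline\B(I_{l,j})-\sum_{k=1}^l\sum_{j=1}^{2^{k-1}}\overline\chi(I_{k,2j-1},I_{k,2j}).
\end{equation}
Fix $l$. By Proposition \ref{prop:apriori}, the first sum has $L^2$ norm at most $C2^{-l/2}v_n$ for large $n$.

For the other terms, combine Proposition \ref{prop:cross}(i), \eqref{riemann} and Donsker's theorem, and then let $\delta\to0$. Here $k_\delta\le\G*\G=9\pi^{-3}|\cdot|^{-2}$, and $k_\delta\to\G*\G$ away from the origin. The walk scales to $W/\sqrt6$. So the variables $\chi(I_{k,2j-1},I_{k,2j})/v_n$ converge jointly in law, together with their means, to
\[
\sigma^2\gamma_6^2\,\frac{54}{\pi^3}\,\alpha_{k,j}=\frac{8\pi^3}{27\sigma^2}\,\alpha_{k,j}.
\]
Fatou's lemma gives $\E\alpha_{1,1}^2<\infty$. By scaling and independence, level $k$ of the series for $\Xi$ has variance $C2^{-k}$. Let $l\to\infty$.
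\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lil}]
Put $h_n=v_n\log\log n$ and $\lambda_0=8\pi^3\CGN/(27\sigma^2)$. First let $n_k=\lfloor(1+\epsilon)^k\rfloor$. By Theorem \ref{thm:md} and the Borel--Cantelli lemma, $\overline\B_{n_k}\ge-(1+\epsilon)\lambda_0h_{n_k}$ eventually. For $n_{k-1}\le n\le n_k$, subadditivity and Proposition \ref{prop:apriori} give
\[
\overline\B_n\ge\overline\B_{n_k}-\overline\B([n,n_k))-Cv_{n_k},\qquad
\PP\big(\overline\B([n,n_k))\ge\sqrt\epsilon\,h_{n_k}\big)\le C_\epsilon k^{-c/\sqrt\epsilon}.
\]
The map $n\mapsto\overline\B([n,n_k))$ is $1$-Lipschitz. So it suffices to control $O(k^2)$ values of $n$, spaced $v_{n_k}$ apart. The resulting probabilities are summable when $\epsilon$ is small. Letting $\epsilon\to0$ shows that the lower limit is at least $-\lambda_0$.

Next let $n_k=k^{3k}$, so that $n_{k-1}=o(v_{n_k})$. We have $\overline\B_{n_k}\le\overline\B([n_{k-1},n_k))+n_{k-1}$. The events
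\[
\{\overline\B([n_{k-1},n_k))\le-(1-\epsilon)\lambda_0h_{n_k}\}
\]
are independent and have probabilities $k^{-1+\epsilon+o(1)}$. Infinitely many of them occur, which gives the reverse inequality.
\end{proof}

\section{A Square Root for the Cross Term}\label{sec:root}

Let $\mathbf E_z$ denote expectation for the tree rooted at $z$. Let $\tau(y)$ be the number of its vertices at $y$, and let $H_A$ be the indicator that it meets $A$. For a functional $Z$ of the tree, define
\[
\NN[Z]=\lim_{z\to\infty}\frac{\mathbf E_z[Z]}{G(z)},\qquad \|Z\|_\NN=\NN[Z^2]^{1/2}.
\]
The limit is taken along a fixed nonprincipal ultrafilter on $\Z^d$. Thus $\NN$ is positive and linear, and it satisfies the inequalities of H\"older and Minkowski. We use nothing else about it. In particular,
\[
\NN[H_A]=\BC(A),\qquad \NN[H_AH_B]=\chi(A,B),\qquad \NN[\tau(y)]=1 .
\]

A finitely supported measure $\rho$ on $\Z^d$ is called \emph{$R$-spread} if its mass is at most one and $\rho\le R^{-d}$. For finitely supported $V$, conditioning on the first generation and using \eqref{far} gives
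\begin{equation}\label{second}
\NN[\langle V,\tau\rangle^2]=\sigma^2\|GV-V\|^2+2\langle V,GV\rangle-\|V\|^2 .
\end{equation}
Summing over the positions of the branch points of three vertices gives $\NN[\langle\rho,\tau\rangle^3]\le C\langle G\rho,G((G\rho)^2)\rangle$. By \eqref{spread}, every $R$-spread $\rho$ therefore satisfies
\begin{equation}\label{moments}
\begin{gathered}
\NN[\langle\rho,\tau\rangle^2]=\sigma^2\|G\rho\|^2+O(R^{2-d})\le CR^{4-d},\\
\NN[\langle\rho,\tau\rangle^3]\le CR^{2(4-d)} .
\end{gathered}
\end{equation}

Define
\[
F_A:=\sigma Pp_A+(1+\sigma^{-1})\one_A .
\]
This function commutes with translations of $A$, is subadditive in $A$, and is at most $CG\one_A$.

\begin{lem}\label{lem:root}
For all finite $A$ and $B$, $\chi(A,B)\le\langle F_A,F_B\rangle$.
\end{lem}

\begin{proof}
Suppose the tree meets both sets. Then some vertex has a subtree that meets both, while no subtree of one of its children does. For a vertex at $x$, this has probability at most
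\[
\one_{A\cap B}+\one_APp_B+\one_BPp_A+\sigma^2Pp_A\,Pp_B\le F_AF_B ,
\]
evaluated at $x$. Hence $\mathbf E_z[H_AH_B]\le G(F_AF_B)(z)$, and \eqref{far} applies.
\end{proof}

Let $\varphi$ be the generating function of the offspring distribution, and put $\psi(s)=\varphi(1-s)-1+s$. On $[0,1]$,
\[
0\le\psi(s)\le\tfrac{\sigma^2}2s^2,\qquad \sigma^2s-Cs^2\le\psi'(s)\le\min(\sigma^2s,1).
\]
The next estimate is a crude averaged form of the far-field asymptotics in \cite{Zhu,BDH1}.

\begin{lem}\label{lem:far}
Let $1\le r\le R$, and let $A\subset\{|x|\le r\}$ satisfy $|A|\le r^2$. Put $\beta=\BC(A)$. For every $R$-spread $\rho$,
\[
\big\|\rho*|F_A-\sigma\beta G|\big\|\le C|A|\,r\,R^{1-d/2}.
\]
\end{lem}

\begin{proof}
Conditioning on the first generation gives
\[
\nu:=p_A-Pp_A=\one_A\,\varphi(1-Pp_A)-\psi(Pp_A).
\]
Since $p_A\le G\one_A$ and $d\ge6$, for $|y|\ge3r$ we have
\[
|\nu(y)|\le C|A|^2|y|^{4-2d}\le C|A|r^2|y|^{-d-2}.
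\]
Thus $p_A=G\nu$ and $\sum\nu=\beta\ge0$. The positive part of $\nu$ has mass at most $|A|$, so $\sum|\nu|\le2|A|$. It follows that $\sum_y|y||\nu(y)|\le C|A|r$.

For $|x|\ge6r$, split the following sum at $|y|=|x|/2$:
\[
|p_A(x)-\beta G(x)|\le\sum_y|\nu(y)|\,|G(x-y)-G(x)|\le C|A|r|x|^{1-d}.
\]
The same bound then holds for $|F_A-\sigma\beta G|$ on $\{|x|\ge7r\}$. The sum of this function over $\{|x|<7r\}$ is at most $C|A|r^2$. Now use Young's inequality and \eqref{spread}.
\end{proof}

\begin{lem}\label{lem:linear}
Under the assumptions of Lemma \ref{lem:far}, let $X=\sum_y\rho(y)H_{A+y}$ and $Y=\langle\rho,\tau\rangle$. Then
\[
\|X-\beta Y\|_\NN\le C|A|\,(r/R)^{1/2}R^{2-d/2}.
\]
\end{lem}

\begin{proof}
Lemmas \ref{lem:root} and \ref{lem:far} give
\begin{equation}\label{XX}
\NN[X^2]\le\|\rho*F_A\|^2\le\sigma^2\beta^2\|G\rho\|^2+C|A|^2rR^{3-d}.
\end{equation}
We need a matching lower bound on $\NN[XY]$. Put $r'=7\sqrt{rR}$ and $\mathsf w=\psi'(Pp_A)\one_{\{|x|\ge r'\}}$. Since $Pp_A(x)\le Cr^2|x|^{2-d}$ for $|x|\ge r'$,
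\[
\|G\mathsf w\|_\infty\le Cr/R,\qquad \mathsf w\ge(1-Cr/R)\,\sigma F_A\one_{\{|x|\ge r'\}} .
\]

Consider the line of descent to a vertex at $y$. An ancestor at $x$ has a size-biased number of children. The subtrees of its other children all miss $A$ with probability $\varphi'(1-Pp_A(x))\le1-\mathsf w(x)$. Therefore
\[
\mathbf E_z[H_A\tau(y)]\ge\sum_{t\ge0}\E^z\Big[1-\prod_{s<t}(1-\mathsf w(S_s));\ S_t=y\Big],
\]
where $S$ starts from $z$ under $\E^z$. Use $1-\prod(1-a_s)\ge\sum a_s-\sum_{s<s'}a_sa_{s'}$, and write $h_y=PG(\cdot-y)$. The right side is at least
\[
G(\mathsf wh_y)(z)-G\big(\mathsf w\,PG(\mathsf wh_y)\big)(z).
\]
By \eqref{far},
\[
\NN[H_A\tau(y)]\ge(1-\|G\mathsf w\|_\infty)\langle\mathsf w,h_y\rangle .
\]

The same argument applies to every translate of $A$. Average over both positions with respect to $\rho$. The omitted part of $F_A$ is small, because
\[
\|\rho*(F_A\one_{\{|x|<r'\}})\|\le CR^{-d/2}|A|r'^2\le C|A|rR^{1-d/2}.
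\]
Together with Lemma \ref{lem:far} and $PG\rho=G\rho-\rho$, this gives
\[
\NN[XY]\ge\sigma^2\beta\|G\rho\|^2-C|A|rR^{3-d}.
\]
This bound is trivial when $r/R$ is bounded below, so the factors $1-Cr/R$ may be assumed positive. Now expand $\NN[(X-\beta Y)^2]$, and use \eqref{moments}, \eqref{XX} and $\beta\le|A|$.
\end{proof}

\section{The Leading Term: Proof of Proposition \ref{prop:mean}}\label{sec:lead}

We first pass from small sets to a whole block.

\begin{lem}\label{lem:block}
Fix $c_0>0$. Let $w$ be a good path of length $T$, with range $A$ and local time $\ell$. Let $\rho$ be $c_0\sqrt T$-spread, and put
\[
q=\sum_y\rho(y)H_{A+y},\qquad Y=\kappa_T\langle\rho*\ell,\tau\rangle .
\]
As $T\to\infty$, uniformly in $w$ and $\rho$,
\[
\|Y\|_\NN\le Cm_TT^{1-d/4},\qquad \|q-Y\|_\NN=o(m_TT^{1-d/4}).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{moments}. Let $A_j$ be the pieces of $A$ in the definition of a good path, and put $X=\sum_j\sum_y\rho(y)H_{A_j+y}$. For $t\in I_j$, apply Lemma \ref{lem:linear} to the set $A_j-w_t$ and the measure $\rho(\cdot-w_t)$. Average over $t\in I_j$ and sum over $j$. We have $r_T/\sqrt T\le(\log T)^{-4}$ and $m_T\ge cT/\log T$. So \eqref{good} and \eqref{moments} give
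\[
\|X-Y\|_\NN\le C\big(T(\log T)^{-2}+\omega_Tm_T\big)T^{1-d/4}=o(m_TT^{1-d/4}).
\]

The difference $Z=X-q$ is nonnegative, and $\NN[Z]\le\omega_Tm_T$ by \eqref{good}. Since $Z\le X$, we have $Z\le|X-Y|+\min(Z,Y)$. Finally, \eqref{moments} gives
\[
\NN[\min(Z,Y)^2]\le\NN[Z]^{1/2}\NN[Y^3]^{1/2}\le C\omega_T^{1/2}m_T^2T^{2-d/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
For a fixed tree, put $q_i=\E[H_{A_i}\mid\F]$. The blocks are conditionally independent, so
\[
\E[D\mid\F]=\NN\Big[\sum_{i\in\mathcal R}q_i-1+\prod_{i\in\mathcal R}(1-q_i)\Big].
\]
Let $Y=m_n\langle\bar\mu,\tau\rangle$. We have $Km_TT^{1-d/4}\asymp\sqrt\zeta$ and $\kappa_T\sim\kappa_n$. Lemma \ref{lem:block} and \eqref{rho} therefore give
\[
\|q_i\|_\NN\le\frac{C\sqrt\zeta}K,\qquad \|Y\|_\NN\le C\sqrt\zeta,\qquad \Big\|\sum_{i\in\mathcal R}q_i-Y\Big\|_\NN=o(\sqrt\zeta).
\]
Put $\Phi(y)=y-1+e^{-y}$. For $x,y\ge0$,
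\[
|\Phi(x)-\Phi(y)|\le|x-y|(x+y),\qquad \Big|\prod(1-q_i)-e^{-\sum q_i}\Big|\le\tfrac12\sum q_i^2 .
\]
Since $K\to\infty$, we conclude that
\[
\E[D\mid\F]=\NN[\Phi(Y)]+o(\zeta).
\]

In (L), Lemma \ref{lem:limit} below gives $\NN[\Phi(Y)]=\zeta(\D(f)+o(1))$.

In (M), use $|\Phi(y)-y^2/2|\le y^3/6$. By \eqref{moments}, $\NN[Y^3]\le C\zeta m_nL^{-2}$. This is $o(\zeta)$ because $b=o(\log n)$. By \eqref{moments} and \eqref{kernel}, $\frac12\NN[Y^2]=\zeta(\mathcal Q(f)+o(1))$.
\end{proof}

\section{Controlling the Cross Term in Dimension Six: Proof of Propositions \ref{prop:apriori} and \ref{prop:cross}}\label{sec:six}

Throughout this section $d=6$. Write $F_I=F_{S[I]}$ and $\mathcal E_I=(F_I-\Gamma_I)_+$. Lemma \ref{lem:root} gives
\begin{equation}\label{split}
\chi(I,I')\le\langle F_I,F_{I'}\rangle\le\langle\Gamma_I,\Gamma_{I'}\rangle+\langle\mathcal E_I,F_{I'}\rangle+\langle F_I,\mathcal E_{I'}\rangle .
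\end{equation}

\subsection{First moments}

The law of $S_t$ is $c\sqrt t$-spread. So \eqref{spread} gives
\begin{equation}\label{crude}
\|\E G\ell_I\|\le C\sum_{t\in I}(1+t)^{-1/2}.
\end{equation}
By \eqref{smooth}, for $T\le L^2$, $\delta\le1$ and $\delta L\ge1$,
\begin{equation}\label{smoothmean}
\big\|\E\,|G-G^\delta|*\ell_{[0,T)}\big\|\le C\sum_{t=1}^{T}\min\Big(t^{-1/2},\frac{\delta L}t\Big)\le C\delta\log(e/\delta)\,L .
\end{equation}

\begin{lem}\label{lem:first}
For $T\ge2$ we have $\|\E F_{[0,T)}\|\le C\sqrt{v_T}$. Let $L$ be as in (M), or let $L=\sqrt n$. For fixed $c_0>0$, uniformly in $c_0L^2\le T\le L^2$,
\[
\|\E\mathcal E_{[0,T)}\|\le\big(C\delta\log(e/\delta)+o(1)\big)\frac L{\log n}.
\]
\end{lem}

\begin{proof}
By \eqref{crude} and \eqref{smoothmean}, both claims follow from
\begin{equation}\label{plus}
\big\|\E\big(F_{[0,T)}-\sigma\kappa_TG\ell_{[0,T)}\big)_+\big\|=o(\sqrt T/\log T).
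\end{equation}
Use the intervals $I_j$ and the radius $r_T$ from the definition of a good path. Let $t_j$ be the first point of $I_j$, and put $A_j=S[I_j]$ and $\beta_j=\BC(A_j)$. The positive part in \eqref{plus} is at most the sum of the corresponding positive parts for the $I_j$.

By \eqref{crude}, the intervals with $t_j\le T(\log T)^{-6}$ contribute at most $C\sqrt T(\log T)^{-3}$. The event that $A_j$ has diameter larger than $r_T$ has probability at most $Ce^{-c(\log T)^2}$, and $\|F_{A_j}\|\le CT$. So these events are negligible too.

In all other cases we use
\[
|F_{A_j}-\sigma\kappa_TG\ell_{I_j}|\le\frac1{|I_j|}\sum_{t\in I_j}|F_{A_j}-\sigma\beta_jG(\cdot-S_t)|+\sigma\Big|\frac{\beta_j}{|I_j|}-\kappa_T\Big|G\ell_{I_j}.
\]
Given the increments inside $I_j$, the law of each $S_t$ with $t\in I_j$ is $c\sqrt{t_j}$-spread. By Lemma \ref{lem:far}, \eqref{spread} and \eqref{lln}, the total contribution is at most
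\[
C\sum_j|I_j|\Big(\frac{r_T}{t_j}+\frac{o(\kappa_T)}{\sqrt{t_j}}\Big)\le Cr_T\log J+o(\kappa_T\sqrt T).
\]
This proves \eqref{plus}.
\end{proof}

\subsection{Higher moments}

Let $Z$ stand for $F$ or $\mathcal E$. In both cases $Z_I$ is nonnegative, is determined by $\ell_I$, commutes with translations, and is subadditive in $I$. Define
\[
z_m^Z(T)=\big\|\E Z_{[0,T)}^{\otimes m}\big\|_{\ell^2((\Z^6)^m)},\qquad
\Theta_T^Z(\lambda)=\sum_{m\ge0}\frac{\lambda^m}{m!}z_m^Z(T).
\]
Part (a) below is Chen's moment inequality \cite[Section 6.1]{Chen}. We include its short proof.

\begin{lem}\label{lem:fock}
\begin{enumerate}
\item[(a)] $\Theta^Z_{T+T'}(\lambda)\le\Theta_T^Z(\lambda)\,\Theta^Z_{T'}(\lambda)$.
\item[(b)] For $Z,Z'\in\{F,\mathcal E\}$ and disjoint intervals $I,I'$,
\[
\E\langle Z_I,Z'_{I'}\rangle^m\le z_m^Z(|I|)\,z_m^{Z'}(|I'|),\qquad
\E\cosh\sqrt{\lambda\lambda'\langle Z_I,Z'_{I'}\rangle}\le\Theta^Z_{|I|}(\lambda)\,\Theta^{Z'}_{|I'|}(\lambda').
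\]
\item[(c)] $z_m^F(T)\le m!\,z_1^F(T)^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expand the $m$th tensor power of $Z_{[0,T)}+Z_{[T,T+T')}$, and condition on the walk up to time $T$. In a term with $j$ factors of the first kind, the remaining factors average to a translate of $\E Z_{[0,T')}^{\otimes(m-j)}$. Minkowski's inequality in those $m-j$ variables bounds the norm of the term by $z_j^Z(T)z^Z_{m-j}(T')$. Now sum.

(b) Say $I$ precedes $I'$, and translate the last point of the first piece to the origin. The two pieces become independent. By time reversal, the first has the law of $Z_{[0,|I|)}$. The second is an independent random translate of a copy of $Z'_{[0,|I'|)}$. The Cauchy--Schwarz inequality gives the first bound. The second follows from $(2m)!\ge(m!)^2$.

(c) Up to a constant factor, $F_A(x)$ is the probability that $A$ meets $x+\mathcal W$, for a random set $\mathcal W$. This set is either $\{0\}$ or the range of a tree rooted at a random neighbour of $0$. Take independent copies $\mathcal W_k$, and let $t_k$ be the time at which the walk first hits $x_k+\mathcal W_k$. Put
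\[
h_m(x_1,\dots,x_m)=\PP(t_1\le\dots\le t_m<T).
\]
The strong Markov property at $t_1$ gives
\[
h_m(x_1,\dots,x_m)\le\E\big[h_{m-1}(x_2-S_{t_1},\dots,x_m-S_{t_1});\ t_1<T\big].
\]
By Minkowski's inequality, $\|h_m\|\le\|h_1\|\|h_{m-1}\|$. Sum over the $m!$ orders of the hitting times.
\end{proof}

By Lemmas \ref{lem:first} and \ref{lem:fock}(c), $\Theta_T^F(c/\sqrt{v_T})\le2$. Also $\Theta^F_T$ is nondecreasing in $T$. Cutting $[0,T)$ into $x$ pieces and using (a), we obtain
\begin{equation}\label{theta}
\Theta_T^F\big(c\sqrt{x/v_T}\big)\le2^x\qquad\text{for all integers }1\le x\le\sqrt T .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By \eqref{split}, \eqref{theta} and Lemma \ref{lem:fock}(b),
\[
\PP(\chi(I,I')\ge yv_n)\le2\cdot4^xe^{-c\sqrt{xy}}\qquad\text{for integers }1\le x\le\sqrt n .
\]
With $y=C_1x$ and $C_1$ large, the right side is at most $2e^{-x}$. Since $\chi(I,I')\le n=v_n(\log n)^2$, this covers the whole tail. Hence $\|\chi(I,I')\|_{\exp}\le Cv_n$.

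By Bernstein's inequality, a sum of $k$ independent centred variables of norm at most $v$ has norm at most $C\sqrt k\,v$. Apply this to each level of \eqref{dyadic}, with $2^l\asymp(\log n)^4$. Bound each $\B(I_{l,j})$ by the length of its interval. For large $n$ this gives
\[
\|\overline\B_n\|_{\exp}\le C2^{-l/2}n+C\sum_{k=1}^l2^{k/2}\,2^{-k}v_n\le Cv_n .
\]
Shorter intervals are covered because $v_k\le Cv_n$ for $2\le k\le n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
(i) By \eqref{split} and Lemmas \ref{lem:first} and \ref{lem:fock}(b),
\[
\E\big(\chi(I,I')-\langle\Gamma_I,\Gamma_{I'}\rangle\big)_+\le\big(C\delta\log(e/\delta)+o(1)\big)v_n .
\]
It remains to bound $\E\chi(I,I')$ from below. Put $T=|I|$ and $T_0=\lfloor\eta T\rfloor$. For a fixed tree, let $q_0$ be the probability that $S[T_0,T-1)$ meets it. Seen from the last point of the first piece, the two pieces are independent, and each contains a copy of $S[T_0,T-1)$. Hence $\E\chi(I,I')\ge\|q_0\|_\NN^2$.

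Condition on the increments after time $T_0$, discard the paths that are not good, and apply Lemma \ref{lem:block} with $\rho$ the law of $S_{T_0}$. Minkowski's inequality and \eqref{moments} give
\[
\|q_0\|_\NN\ge\sigma\kappa_n\|\E G\ell_{[T_0,T-1)}\|-o(\sqrt{v_n}).
\]
On the other hand, the argument for Lemma \ref{lem:fock}(b), with \eqref{crude} and \eqref{smoothmean}, gives
\[
\big(\E\langle\Gamma_I,\Gamma_{I'}\rangle\big)^{1/2}\le\sigma\kappa_n\|\E G\ell_{[T_0,T-1)}\|+C\big(\sqrt\eta+\delta\log(e/\delta)\big)\sqrt{v_n}.
\]
Let $\eta\to0$, and use $\E|X|=2\E X_+-\E X$.

(ii) Fix $\Lambda>1$ and put $\lambda=\Lambda(\log n)/L$. Let $L^2/3\le T\le L^2$. By \eqref{theta}, $\Theta_T^F(2\lambda)\le C_\Lambda$. Since $\mathcal E\le F$,
\[
\frac{\lambda^m}{m!}z_m^{\mathcal E}(T)\le C_\Lambda2^{-m}.
\]
The number $z_m^Z(T)^2$ is the $m$th moment of the inner product of two independent copies of $Z_{[0,T)}$. So the Cauchy--Schwarz inequality gives
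\[
z_m^{\mathcal E}(T)^2\le z_1^{\mathcal E}(T)\,z_{2m-1}^F(T).
\]
By Lemma \ref{lem:first}, each term with $m\ge1$ in $\Theta_T^{\mathcal E}(\lambda)$ tends to zero as $n\to\infty$ and then $\delta\to0$. Thus $\Theta_T^{\mathcal E}(\lambda)\le2$ for small $\delta$ and large $n$.

Each of $I,I'$ splits into at most $2b$ intervals of such lengths. Lemma \ref{lem:fock}(a) gives
\[
\Theta^{\mathcal E}_{|I|}(\lambda)\le4^b,\qquad \Theta^F_{|I'|}(c(\log n)/L)\le4^b .
\]
Since $\zeta(\log n)^2/L^2\asymp b^2$, Lemma \ref{lem:fock}(b) yields
\[
\PP\big(\langle\mathcal E_I,F_{I'}\rangle\ge\eta\zeta/2\big)\le2\cdot16^b\,e^{-c\sqrt{\Lambda\eta}\,b}.
\]
The same holds with $I$ and $I'$ exchanged. Take $\Lambda$ large and use \eqref{split}.
\end{proof}

\appendix

\section{Analytic Estimates}

\subsection{Green's function estimates}

We use $G(x)=\G(x)+O(|x|^{-d})$ and $P^t(0,x)\le Ct^{-d/2}$; see \cite{LL}. Here $\G(x)$ is a multiple of $|x|^{2-d}$. Write $|x|_+=\max(|x|,1)$. Splitting the convolution at $|x|=|z|/2$ shows that
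\begin{equation}\label{far}
\lim_{z\to\infty}\frac{Gh(z)}{G(z)}=\sum_xh(x)\qquad\text{whenever }|h(x)|\le C|x|_+^{-d-2}.
\end{equation}
Splitting the kernels at $|x|=R$ shows that, for $R$-spread $\rho$ and $\alpha\in\{d-2,d-1\}$,
\begin{equation}\label{spread}
\begin{gathered}
\|\rho\|\le R^{-d/2},\qquad \big\|\rho*|\cdot|_+^{-\alpha}\big\|\le CR^{d/2-\alpha},\\
\|G\rho\|_\infty\le CR^{2-d},\qquad \|G*G*\rho\|_\infty\le CR^{4-d}.
\end{gathered}
\end{equation}
By the mean value property, $\G*\varrho_\delta\le\G$, with equality outside the ball of radius $\delta$. So, for $\delta L\ge1$,
\begin{equation}\label{smooth}
|\G-\G*\varrho_\delta|(x)\le C\delta|x|^{1-d},\qquad
|G-G^\delta|(x)\le C\min\big(|x|_+^{2-d},\,\delta L|x|_+^{1-d}\big).
\end{equation}

On $\R^d$, for the same $\alpha$, we have $\||\cdot|^{-\alpha}*h\|\le C(\|h\|_1+\|h\|)$. Let $\G_L$ be the operator with kernel $L^{d-2}G(\lfloor Lx\rfloor-\lfloor Ly\rfloor)$. This kernel differs from $\G(x-y)$ by at most $CL^{-1}|x-y|^{1-d}$. Hence
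\begin{equation}\label{kernel}
\|\G h\|\le C(\|h\|_1+\|h\|),\qquad \|(\G_L-\G)h\|\le CL^{-1}(\|h\|_1+\|h\|).
\end{equation}

\subsection{The functional $\D$}

Equation \eqref{pde} has the subsolution $0$ and the supersolution $\G f$. So it has a solution with $0\le u_f\le\G f$, which is unique by the maximum principle. It satisfies $u_f+\frac{\sigma^2}2\G(u_f^2)=\G f$. Recall that $\Phi(y)=y-1+e^{-y}$.

\begin{lem}\label{lem:limit}
Let $V\ge0$ be finitely supported, and put $f=L^4V(\lfloor L\,\cdot\rfloor)$. If $f\le M$ and $\int f\le M$, then
\[
\big|L^{4-d}\NN[\Phi(\langle V,\tau\rangle)]-\D(f)\big|\le C_M/L .
\]
\end{lem}

\begin{proof}
Constants may depend on $M$. Put $v(x)=\mathbf E_x[1-e^{-\langle V,\tau\rangle}]$. Then $v\le GV\le CL^{-2}$ and $\|v\|^2\le CL^{d-4}$. Conditioning on the first generation gives
\[
v-Pv=(1-e^{-V})\varphi(1-Pv)-\psi(Pv)=V-\tfrac{\sigma^2}2v^2+e,
\]
where $|e|\le CL^{-2}(V+v^2+(Pv)^2)$. By \eqref{far},
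\[
\NN[\Phi(\langle V,\tau\rangle)]=\sum V-\sum(v-Pv)=\tfrac{\sigma^2}2\|v\|^2+O(L^{d-6}).
\]
Let $u_L=L^2v(\lfloor L\,\cdot\rfloor)$. Since $v=G(v-Pv)$, \eqref{kernel} gives
\[
u_L+\tfrac{\sigma^2}2\G(u_L^2)=\G f+e_L,\qquad \|e_L\|\le C/L .
\]
Put $\mathsf w=\frac{\sigma^2}2(u_L+u_f)\ge0$, which is bounded in $L^2\cap L^\infty$. The function
\[
h=\G(\mathsf w(u_L-u_f))=e_L-(u_L-u_f)
\]
vanishes at infinity and solves $(-\frac1{2d}\Delta+\mathsf w)h=\mathsf we_L$. By the maximum principle, $|h|\le\G(\mathsf w|e_L|)$. Hence $\|u_L-u_f\|\le C\|e_L\|$ by \eqref{kernel}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:D}]
For bounded, compactly supported $f$, define $V_L$ by averaging $L^{-4}f$ over the cells of side $1/L$. Put $Y_f=\langle V_L,\tau\rangle$. The last step of the preceding proof also shows that $\D$ is continuous along these approximations. With \eqref{second} and \eqref{kernel}, we obtain
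\[
\D(f)=\lim_{L\to\infty}L^{4-d}\NN[\Phi(Y_f)],\qquad
\sigma^2\|\G f\|^2=\lim_{L\to\infty}L^{4-d}\NN[Y_f^2].
\]
The second limit holds for signed $f$ too. The map $f\mapsto Y_f$ is linear and positive. Also $\Phi(0)=0$, $0\le\Phi'(y)\le\min(y,1)$ and $0\le\Phi''\le1$. This gives monotonicity, convexity and superadditivity, and the following bounds:
\begin{align}
\D(f+f')&\le\D(f)+\textstyle\int f',\qquad \D\le\mathcal Q,\label{D1}\\
|\D_*(f)-\D_*(f')|&\le\sigma^2\|\G(f-f')\|\,(\|\G f\|+\|\G f'\|),\label{D2}\\
\D_*\Big(\sum_if_i\Big)&\le\sum_i\D_*(f_i)+\sigma^2\sum_{i<j}\langle\G f_i,\G f_j\rangle .\label{D3}
\end{align}
For $\D_*=\mathcal Q$ all of this is immediate. Translation invariance is clear from the definitions. This proves (a).

The lower bound in (b) is Jensen's inequality. The upper bound follows from \eqref{D2} and \eqref{smooth}. The Lipschitz property follows from \eqref{D2}, because $\G*\varrho_\delta\in H^1$.

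We turn to (c). For $g\in\mathcal H$, put $f=g^2$ and $f_M=\min(f,M)$. Sobolev's inequality, and splitting $\G*\G$ at radius $M^{-1/d}$, give
\begin{equation}\label{trunc}
\int(f-f_M)\le CM^{-2/(d-2)}\|\nabla g\|^{2d/(d-2)},\qquad \mathcal Q(f_M)\le CM^{(d-4)/d}.
\end{equation}
Taking $M$ small and using \eqref{D1} shows that $\I_d(a)>0$.

Let $g_t=t^{d/2}g(t\,\cdot)$ and $\vartheta=t^{d-4}$. Rescaling \eqref{pde} gives
\[
\|g_t\|=\|g\|,\qquad \|\nabla g_t\|=t\|\nabla g\|,\qquad \D(g_t^2)=\D(\vartheta f)/\vartheta .
\]
Zhu's estimate for balls gives $\NN[1-e^{-\vartheta Y_f}]\le C_fL^{d-4}$, uniformly in $\vartheta$. Hence $\D(\vartheta f)\ge\vartheta\int f-C_f$. Letting $t\to\infty$ shows that $\I_d(a)<\infty$ for $a<1$.

For continuity, note that for $1\le\vartheta\le2$,
\[
\frac{\Phi(\vartheta y)}\vartheta-\Phi(y)\ge c(\vartheta-1)\min(y,1)^2,\qquad \Phi(y)\le y\min(y,1).
\]
By the Cauchy--Schwarz inequality,
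\[
\NN[\min(Y_f,1)^2]\ge\frac{\NN[\Phi(Y_{f_M})]^2}{\NN[Y_{f_M}^2]} .
\]
Therefore
\[
\D(g_t^2)\ge\D(f)+c(\vartheta-1)\frac{\D(f_M)^2}{\mathcal Q(f_M)} .
\]
Let $a$ range over a compact subset of $(0,1)$, and let $g$ be a near minimizer for $\I_d(a)$. By \eqref{D1} and \eqref{trunc}, a single $M$ ensures $\D(f_M)\ge a/2$. So $\I_d(a+c'(\vartheta-1))\le t^2\I_d(a)$, with $c'>0$ uniform in $a$. Since $\I_d$ is nondecreasing, it is continuous. The formula for $\I_*$ in (M) is checked in Section \ref{sec:GN}.
\end{proof}

\subsection{Large deviations of the occupation measure}

\begin{proof}[Proof of Lemma \ref{lem:DV}]
Both bounds follow the classical arguments of Donsker and Varadhan \cite{DV}.

\emph{Lower bound.} Consider Brownian motion with generator $\frac1{2d}\Delta$, run for time $t$. Ask that it end in the open unit ball and that its normalized occupation measure be within $r/2$ of $g^2dx$. By the Donsker--Varadhan lower bound, this has probability at least $\exp(-t(\frac1{2d}\|\nabla g\|^2+o(1)))$ as $t\to\infty$, uniformly over starting points in the closed unit ball.

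Fix a large $t$, and cut the walk into pieces of length $\lfloor tL^2\rfloor$. Apply the invariance principle to each piece and use the Markov property. Balls for $\mathsf d$ are convex, and the leftover time is a fraction $o(1)$ of $n$. Letting $t\to\infty$ gives the bound.

\emph{Upper bound.} Let $h$ be smooth and positive on the torus $\mathbb T_N=\R^d/N\Z^d$, and put $h_L=h(\cdot/L)$. The product $\prod_{t<n}h_L(S_{t+1})/Ph_L(S_t)$ has mean one. Taylor's formula then gives
\[
\E\exp\Big(-b\int\frac{\Delta h}{2dh}\,d\mu_n\Big)\le e^{o(b)} .
\]
The space of probability measures on $\mathbb T_N$ is compact. So the projection of $\mu_n$ satisfies the large deviation upper bound with speed $b$ and rate $\sup_h\int(-\Delta h/2dh)\,d\mu$. By \cite{DV}, this rate equals $\frac1{2d}\|\nabla g\|^2$ if $\mu=g^2dx$ with $g\in H^1(\mathbb T_N)$, and is infinite otherwise.

Choose a smooth $\theta:\R^d\to[0,1]$ supported in $[\sqrt N,N-\sqrt N]^d$, equal to one on $[2\sqrt N,N-2\sqrt N]^d$, with $|\nabla\theta|\le C/\sqrt N$. Averaging over $y\in[0,N]^d$, we find $y$ such that the measures
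\[
\mu^k=\theta^2(\cdot-y-Nk)\,\mu_n,\qquad k\in\Z^d,
\]
have total mass at least $1-C/\sqrt N$. Their supports are $2\sqrt N$ apart. By Lemma \ref{lem:D}(b) and \eqref{D3},
\[
\D_*^\delta(\mu_n)\le\sum_k\D_*^\delta(\mu^k)+C_\delta N^{-1/2}.
\]
Translate all the $\mu^k$ into $[0,N]^d$ and use superadditivity. The sum is then at most
\[
\max_y\D_*^\delta\big(\theta^2\,\mu_n^{\rm per}(\cdot+y)\big),
\]
where $\mu_n^{\rm per}$ is the periodization of $\mu_n$. This is a continuous function of the projected measure.

Suppose this function is at least $a'$ at $g^2dx$. After a translation, $\D_*^\delta(\theta^2g^2)\ge a'$. The function $\tilde g=((\theta g)^2*\varrho_\delta)^{1/2}$ lies in $\mathcal H$ and satisfies $\D_*(\tilde g^2)\ge a'$. By the convexity inequality for gradients,
\[
\|\nabla\tilde g\|\le\|\nabla g\|_{L^2(\mathbb T_N)}+C/\sqrt N .
\]
Apply the upper bound on the torus and let $N\to\infty$.
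\end{proof}

\subsection{The Gagliardo--Nirenberg constant}\label{sec:GN}

In $\R^6$ we have $\G(x)=3\pi^{-3}|x|^{-4}$ and $\G*\G(x)=9\pi^{-3}|x|^{-2}$. For $g\in\mathcal H$, \eqref{gn} gives
\[
\mathcal Q(g^2)=\frac{9\sigma^2}{2\pi^3}\iint\frac{g^2(x)g^2(y)}{|x-y|^2}\,dx\,dy\le\frac{9\sigma^2}{2\pi^3}\CGN\|\nabla g\|^2 .
\]
Smooth compactly supported functions are dense in $H^1$, so the constant cannot be improved on $\mathcal H$. Both sides are multiplied by $t^2$ under $g\mapsto g_t$. Therefore, in (M),
\[
\I_*(a)=\frac1{12}\cdot\frac{2\pi^3a}{9\sigma^2\CGN}=\frac{\gamma_6\,a}{4\CGN}.
\]
Taking $a=\lambda/\gamma_6^2$ in \eqref{goal} gives the constant of Theorem \ref{thm:md}.

\end{document}
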